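\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{\textbf{The exact range of the manifold of pure Gibbs states of the Ising model on a Cayley tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Ising model on a Cayley tree, with boundary conditions having at most $d$ frustrated bonds at each site. We find the exact temperature up to which each of them generates its own pure state. Between this temperature and the critical one they generate all splitting Gibbs states, pure or not.
\end{abstract}

\section{Introduction}

This paper deals with the ferromagnetic n.n.\ Ising model on the Cayley tree $\mathcal{T}^{k}$, $k\geq2$. We ask which boundary conditions select pure (extremal) states, and at which temperatures. We take $J=1$ and write $\beta=1/T$, $\theta=\tanh\beta$.

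The Gibbs state is unique iff $T\geq T_{c}$, where $T_c$ is given by $k\theta=1$, see \cite{Ge}. Below $T_{c}$ there are the pure states $\mu^{+}$, $\mu^{-}$ and the interface states of Blekher and Ganikhodzhaev \cite{BG}. The free state $\mu^{0}$ is pure iff $T\geq T_{SG}$, where $T_{SG}$ is given by $k\theta^{2}=1$, see \cite{BRZ}. Its decomposition below $T_{SG}$ has been studied in \cite{GMRS,CKL2,JL}.

Gandolfo, Ruiz and Shlosman \cite{GRS} found a much larger family of pure states. Take a configuration with at most $d$ frustrated bonds at each site, where $d<(k-1)/2$. They showed that it generates a pure state at all temperatures below some $T_{k}$, on which their cluster expansion gives little information. Coquille, K\"{u}lske and Le Ny \cite{CKL} gave detailed proofs and extended the result to other models. For the Ising model they need the same condition on $d$, and again a low enough temperature. Explicit temperatures are known for some very regular states, whose boundary fields take finitely many values \cite{RR,GRRR,RR2}.

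In what follows we determine the whole range of $d$ and $T$ in which the theorem of \cite{GRS} holds. The answer is an explicit temperature $T_{k,d}$, which is positive iff $d<(k-1)/2$. For $T\leq T_{k,d}$, the endpoint included, all the above boundary conditions generate distinct pure states, and so do many others. For $T_{k,d}<T<T_{c}$ the thermodynamic limit may fail to exist, and it may also exist and be equal to any prescribed splitting state, for instance to $\mu^{0}$.

We also describe all the configurations for which the low-temperature picture of \cite{GRS} is valid, with no restriction on the number of frustrated bonds. As a by-product of the main theorem, we disprove the conjecture of \cite{GRS} on the highest free energy.

\section{Ground state configurations}

Let $\mathcal{T}^{k}=(V,E)$, where all degrees are $k+1$, and fix a root $0$. We write $|v|$ for the distance to the root, $V_{r}$ and $W_{r}$ for the ball and the sphere of radius $r$, $S(v)$ for the set of offspring of $v$, and $\mathcal{T}_{v}$ for the subtree growing from $v$. For a finite $\Lambda\subset V$, $\mu_{\Lambda}^{\sigma}$ is the Gibbs distribution in $\Lambda$ with the boundary condition $\sigma$. The random configuration is denoted by $\omega$.

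As in \cite{GRS}, for $D\subset E$ we let $\sigma^{D\pm}$ be the configuration which equals $\pm1$ at the root and has opposite spins exactly across the bonds of $D$. Let $d_{D}$ be the maximal number of bonds of $D$ at one site. Let $j_{D}(v)$ be the number of bonds of $D$ joining $v$ to its offspring, and $j_{D}=\max_{v}j_{D}(v)$. Then
\[
j_{D}\leq d_{D}\leq j_{D}+1 .
\]

Flipping a configuration $\sigma$ on a finite set $I$ costs the energy $2e(I)$, where
\[
e(I)=\sum_{u\in I,\ v\notin I,\ u\sim v}\sigma_{u}\sigma_{v}.
\]
We call $\sigma$ a \textit{strict} ground state configuration if $e(I)>0$ for all finite connected $I\neq\varnothing$. Following \cite{DS,GRS}, we call it \textit{stable} if for every $C$ the number of connected $I\ni v$ with $e(I)<C$ is bounded uniformly in $v$.

\begin{theorem}
\label{ground} The following properties of a configuration $\sigma$ are equivalent:
\begin{itemize}
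\item[(a)] $\sigma$ is a strict and stable ground state configuration;
\item[(b)] there is $c>0$ such that $e(I)\geq c|I|$ for all finite connected $I$;
\item[(c)] $\sup_{\Lambda}\sup_{v\in\Lambda}\mu_{\Lambda}^{\sigma}(\omega_{v}\neq\sigma_{v})\rightarrow0$ as $T\rightarrow0$.
\end{itemize}
If they hold, then at low temperatures $\mu_{\Lambda}^{\sigma}$ converges, as $\Lambda\uparrow V$, to an extremal Gibbs state.
\end{theorem}

That (b) implies (c) and extremality is the argument of \cite{GRS,CKL}. The point of the theorem is that (b) follows from (a) and is necessary for (c).

A connected set $I$ has $(k-1)|I|+2$ boundary bonds, and at most $j_{D}|I|+1$ of them are in $D$. So for $\sigma^{D\pm}$ we have $e(I)\geq(k-1-2j_{D})|I|$, and (b) holds whenever $j_{D}<(k-1)/2$.

\section{Gibbs states at all temperatures}

We put
\[
\mu^{D\pm}=\lim_{r\rightarrow\infty}\mu_{V_{r}}^{\sigma^{D\pm}},
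\]
if the limit exists. Let $f(h)=\artanh(\theta\tanh h)$, and let $g=f^{-1}$, a function on $(-\beta,\beta)$. Every solution $y=(y_{v})_{v\neq0}$ of
\begin{equation}
y_{v}=f(h_{v}),\qquad h_{v}=\sum_{w\in S(v)}y_{w}, \label{rec}
\end{equation}
defines a Gibbs state $\mu_{y}$, whose marginal on $V_{\ell}$ is proportional to
\begin{equation}
\exp\Big\{\beta\sum_{\{u,v\}\in E,\ u,v\in V_{\ell}}\omega_{u}\omega_{v}+\sum_{v\in W_{\ell}}h_{v}\omega_{v}\Big\}. \label{marg}
\end{equation}
Such states are called \textit{splitting}. All extremal states are splitting \cite[Chapter 12]{Ge}, and so is $\mu^{0}$, for which $y=0$.

For $T<T_{c}$ let $m$ be the positive root of $m=f(km)$, and define
\begin{equation}
\delta_{k}(\beta)=\max_{0\leq x\leq m}\frac{kx-g(x)}{x+m}. \label{delta}
\end{equation}

\begin{lemma}
\label{mono} As $\beta$ goes from $1/T_{c}$ to $\infty$, the function $\delta_{k}(\beta)$ increases continuously and strictly from $0$ to $(k-1)/2$. Moreover,
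\begin{equation}
\tfrac{1}{4}(k-1/\theta)\leq\delta_{k}(\beta)<\tfrac{1}{2}(k-1/\theta). \label{bounds}
\end{equation}
\end{lemma}

Let $d\geq1$ be an integer. If $d<(k-1)/2$, we define $T_{k,d}$ by
\[
\delta_{k}(1/T_{k,d})=d .
\]
Otherwise we put $T_{k,d}=0$. Our main results are the next two theorems.

\begin{theorem}
\label{below} Let $0<T\leq T_{k,d}$. For every $D$ with $j_{D}\leq d$, and in particular for every $D$ with $d_{D}\leq d$, the states $\mu^{D+}$ and $\mu^{D-}$ exist and are extremal. The magnetization of $\mu^{D\pm}$ at each site $v$ has the sign $\sigma_{v}^{D\pm}$. Hence all these states are distinct, and mutually singular.
\end{theorem}

\begin{theorem}
\label{above} Let $T_{k,d}<T<T_{c}$. For every splitting state $\mu$ there is a set $D$ with $d_{D}\leq d$ such that $\mu^{D+}$ exists and equals $\mu$. There is also a set $D$ with $d_{D}\leq d$ for which $\mu^{D+}$ does not exist.
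\end{theorem}

They lead to the complete phase diagram.

\begin{theorem}
\label{diagram} Consider the class of all $D$ with $d_{D}\leq d$, or that of all $D$ with $j_{D}\leq d$.
\begin{itemize}
\item[(i)] The states $\mu^{D\pm}$ exist for all $D$ in the class iff $T\leq T_{k,d}$ or $T\geq T_{c}$.
\item[(ii)] All limit points of $\mu_{V_{r}}^{\sigma^{D\pm}}$ are extremal, for all $D$ in the class, iff $T\leq T_{k,d}$ or $T\geq T_{SG}$.
\end{itemize}
\end{theorem}

\section{Examples and comments}

\begin{enumerate}
\item For $k\geq4$, the largest $T_{k}$ below which all the states of \cite{GRS} exist and are pure is $T_{k,d}$ with $d=\lfloor k/2\rfloor-1$. The condition $d_{D}<(k-1)/2$ of \cite{GRS} is the zero-temperature form of the sharp condition $d_{D}\leq\delta_{k}(\beta)$.

\item The worst boundary condition is a $(k-d)$-ary tree of pluses with $d$ full branches of minuses attached to each site. The pluses feel the field $-dm$. Indeed, $d\leq\delta_{k}(\beta)$ says that $dm$ does not exceed the critical field $\max_{h\geq0}[(k-d)f(h)-h]$ of the $(k-d)$-ary tree, see \cite[Lemma 12.27]{Ge}. Theorem \ref{below} shows that no other $D$ becomes unstable earlier.

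\item By (\ref{bounds}), for $1\leq d<(k-1)/2$,
\[
k-4d\leq\coth(1/T_{k,d})<k-2d .
\]
So $T_{k,d}/T_{c}\rightarrow1$ as $k\rightarrow\infty$ with $d$ fixed. The states $\mu^{D\pm}$ are then far from being small perturbations of ground states.

\item For $k=4$ one finds numerically $T_{4,1}\approx1.07$, while $T_{SG}\approx1.82$ and $T_{c}\approx3.92$. The weakly periodic solutions of \cite{RR}, which correspond to a dimer covering, exist up to $T\approx1.08$, see \cite{GRRR}. Thus a particular $D$ may survive beyond $T_{k,d}$. We do not determine the threshold of an individual $D$.

\item For $T_{k,1}<T<T_{c}$ every pure state is of the form $\mu^{D+}$, with $D$ a set of disjoint bonds. For $k=2,3$ this holds at all $T<T_{c}$.

\item Let $k$ be odd and $d=(k-1)/2$. If $d_{D}\leq d$, then $e(I)\geq2$ for all connected $I$, so $\sigma^{D+}$ is a strict ground state configuration. Yet at every $T<T_{SG}$ one such configuration generates the non-extremal state $\mu^{0}$. So stability cannot be omitted in Theorem \ref{ground}.

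\item It is conjectured in \cite{GRS} that for $k=4$ the states of a dimer covering $\bar{D}$ have the highest free energy. This fails at low temperatures. Let $D^{\prime}$ contain exactly one bond from each site to its offspring. Then $d_{D^{\prime}}=2$, so $D^{\prime}$ is not covered by \cite{GRS}. But $j_{D^{\prime}}=1$, so $\mu^{D^{\prime}+}$ is pure for $T\leq T_{4,1}$.

Of the $4|V_{r}|+1$ bonds touching $V_{r}$, there are $|V_{r}|$ in $D^{\prime}$, and $1+4+\dots+4^{r}\sim\frac{4}{5}|V_{r}|$ in $\bar{D}$. The ground state energies per site therefore tend to $-2$ and $-12/5$. The free energy per site, $-T|V_{r}|^{-1}\log Z(V_{r})$, differs from the ground state energy per site by at most $T\log2$. Hence for small $T$ it is strictly higher for $D^{\prime}$.
\end{enumerate}

\section{The proofs}

The main difficulty is in Theorem \ref{below}. Near $T_{k,d}$ the recursion (\ref{rec}) does not contract in the sup norm, and the frustration destroys its monotonicity. We show that it does not expand a suitable hyperbolic metric. Changing the metric is a standard device for tree recursions, see e.g.\ \cite{GL}. What has to be found is a metric which works up to the threshold.

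The function $f(h)=\frac{1}{2}\log\frac{\cosh(h+\beta)}{\cosh(h-\beta)}$ is odd, it is strictly concave for $h\geq0$, and $0<f^{\prime}(h)\leq\theta$, with equality only at $h=0$. Direct computation gives
\begin{equation}
g^{\prime}(x)=\frac{\sinh2\beta}{\cosh2\beta-\cosh2x},\qquad\frac{1}{f^{\prime}(h)}=Q(\tanh^{2}h),\quad Q(z)=\theta+\frac{1-\theta^{2}}{\theta(1-z)}. \label{der}
\end{equation}
In particular, on $(-\beta,\beta)$,
\begin{equation}
g(x)=x/\theta+\sum_{i\geq1}c_{i}x^{2i+1},\qquad c_{i}>0. \label{series}
\end{equation}

For a boundary condition $\sigma$ put $y_{v}^{(r)}=\beta\sigma_{v}$ on $W_{r}$, and define $y_{v}^{(r)}$, $h_{v}^{(r)}$ inside by (\ref{rec}). For $\ell<r$ the marginal of $\mu_{V_{r-1}}^{\sigma}$ on $V_{\ell}$ is (\ref{marg}) with the fields $h^{(r)}$. So the limit points of these distributions are the states $\mu_{y}$, where $y$ runs over the pointwise limit points of $y^{(r)}$.

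For $T<T_c$ let $m_{0}=\beta$ and $m_{i+1}=f(km_{i})$. Then $m_{i}\downarrow m$ and $|y_{v}^{(r)}|\leq m_{r-|v|}$. Likewise, every solution of (\ref{rec}) has $|y_{v}|\leq m$.

\medskip

\begin{proof}[Proof of Lemma \ref{mono}]
By (\ref{series}) and $g(m)=km$, for $0\leq\rho\leq1$,
\[
(k-1/\theta)m(\rho-\rho^{3})\leq k\rho m-g(\rho m)\leq(k-1/\theta)m\rho .
\]
Dividing by $m(1+\rho)$ we get (\ref{bounds}). The upper bound is strict because the maximum in (\ref{delta}) is attained at some $\rho=x/m\in(0,1)$.

Let $\lambda(t)=\log\tanh t$ and $\mathcal{E}(t)=t\lambda^{\prime}(t)$. Since $d\mathcal{E}/d\lambda=1-2t\coth2t$, the quantity $\mathcal{E}$ is a strictly decreasing and strictly concave function of $\lambda$. From $\log\theta=\lambda(m)-\lambda(km)$ we see that $\theta$ increases strictly from $1/k$ to $1$ as $m$ goes from $0$ to $\infty$. So we may use $m$ as the parameter.

Fix $\rho\in(0,1)$. The number $B=g(\rho m)$ satisfies
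\[
\lambda(B)+\lambda(m)=\lambda(\rho m)+\lambda(km).
\]
As $\rho m<m<km$, concavity gives $\mathcal{E}(B)+\mathcal{E}(m)>\mathcal{E}(\rho m)+\mathcal{E}(km)$. Differentiating the displayed identity, we get
\[
\mathcal{E}(B)\frac{d\log B}{d\log m}=\mathcal{E}(\rho m)+\mathcal{E}(km)-\mathcal{E}(m)<\mathcal{E}(B).
\]
So $B/m$ decreases strictly, and $\delta_{k}=\max_{\rho}(k\rho-B/m)/(1+\rho)$ increases strictly. It is clearly continuous. As $m\rightarrow\infty$ we have $\lambda(B)\sim\lambda(\rho m)$, so $B/m\rightarrow\rho$. Letting $\rho\rightarrow1$ and using (\ref{bounds}), we obtain the two limits.
\end{proof}

\noindent\textbf{An extremality criterion.} Part (i) of the next lemma is a weighted form of the criterion of Martinelli, Sinclair and Weitz \cite{MSW}. Part (ii) is in \cite{BRZ} for $y=0$, and is covered by that criterion when $k\theta^{2}<1$. The proof follows the method of Pemantle and Peres \cite{PP}.

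\begin{lemma}
\label{crit} The state $\mu_{y}$ is extremal in each of the following cases:
\begin{itemize}
\item[(i)] there are $\gamma<1$ and numbers $U_{v}$ with $\inf_{v}U_{v}>0$, such that for all $v\neq0$ we have $\theta f^{\prime}(h_{v})\sum_{w\in S(v)}U_{w}\leq\gamma U_{v}$;
\item[(ii)] $k\theta^{2}\leq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Sample $\omega$ from $\mu_{y}$, and let $\hat{y}_{v},\hat{h}_{v}$ be the values $y_{v}^{(r)},h_{v}^{(r)}$ for the boundary condition $\omega$. Let $P_{v}^{\pm}$ be the law of the spins in $W_{r}\cap\mathcal{T}_{v}$ given $\omega_{v}=\pm1$, and put
\[
G_{v}=\int\hat{y}_{v}\,d(P_{v}^{+}-P_{v}^{-}).
\]
On $W_{r}$ we have $G_{v}=2\beta$. Let $0<|v|<r$. Given the spin $s$ of its parent, $\omega_{v}$ feels the field $\beta s+h_{v}$. Given also the spins in $W_{r}$, it feels $\beta s+\hat{h}_{v}$. By Bayes' formula,
\begin{equation}
dP_{v}^{+}/dP_{v}^{-}=e^{2(\hat{h}_{v}-h_{v})}. \label{bayes}
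\end{equation}
So the signed measure $P_{v}^{+}-P_{v}^{-}$, which has total mass zero, has the sign of $\hat{h}_{v}-h_{v}$. Also, for $w\in S(v)$, changing $\omega_{v}$ from $-1$ to $+1$ raises the conditional probability of $\omega_{w}=+1$ by $\frac{1}{2}[\tanh(h_{w}+\beta)-\tanh(h_{w}-\beta)]=f^{\prime}(h_{w})$. Therefore
\begin{align}
G_{v}&=\int|f(\hat{h}_{v})-f(h_{v})|\,d|P_{v}^{+}-P_{v}^{-}|, \label{G1}\\
\sum_{w\in S(v)}f^{\prime}(h_{w})G_{w}&=\int|\hat{h}_{v}-h_{v}|\,d|P_{v}^{+}-P_{v}^{-}|. \label{G2}
\end{align}

In case (i) we use the consequence $G_{v}\leq\theta\sum_{w}f^{\prime}(h_{w})G_{w}$. By induction, $f^{\prime}(h_{v})G_{v}\leq2\beta\gamma^{r-|v|}U_{v}/\inf_{u}U_{u}$.

In case (ii) fix $\varepsilon>0$. By compactness there is $c\in(0,\theta)$ such that
\[
|f(h^{\prime})-f(h)|\leq(\theta-c)|h^{\prime}-h|+c\varepsilon\qquad\text{for }|h|,|h^{\prime}|\leq k\beta .
\]
Since $k\theta\leq1/\theta$, (\ref{G1}) and (\ref{G2}) give $G_{v}\leq(1-c/\theta)\max_{w\in S(v)}G_{w}+2c\varepsilon$. Hence $\limsup_{r}G_{v}\leq2\theta\varepsilon$.

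In both cases $G_{v}\rightarrow0$ as $r\rightarrow\infty$. By (\ref{bayes}) and (\ref{G1}), $\hat{h}_{v}\rightarrow h_{v}$ in $\mu_{y}$-probability. So the conditional law of the spins in $V_{\ell}$, given those outside $V_{r-1}$, converges in probability to (\ref{marg}). By backward martingale convergence the tail $\sigma$-algebra is trivial, and $\mu_{y}$ is extremal.
\end{proof}

\noindent\textbf{Below the threshold.} We now assume $1\leq d\leq\delta_{k}(\beta)$, and put $n=k-d$. By (\ref{bounds}),
\begin{equation}
1/\theta<k-2d,\qquad\text{and so}\quad k\geq4. \label{theta}
\end{equation}
The function $nx-g(x)-dm$ is negative at $0$ and at $m$, and by (\ref{delta}) it is nonnegative somewhere in between. Let $a\in(0,m)$ be its largest zero, and put $A=g(a)$, $M=g(m)$. Then
\begin{equation}
A=na-dm,\qquad M=km,\qquad g^{\prime}(a)\geq n. \label{aA}
\end{equation}
Also $A>\beta$, because $1/f^{\prime}(\beta)=\theta+1/\theta<1+k-2d\leq n\leq1/f^{\prime}(A)$.

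Fix $D$ with $j_{D}\leq d$, and let $\sigma=\sigma^{D\pm}$. Put $s_{w}=-1$ if the bond from $w$ to its parent is in $D$, and $s_{w}=+1$ otherwise. In the variables $x_{v}=\sigma_{v}y_{v}$ the recursion reads
\begin{equation}
x_{v}=f\Big(\sum_{w\in S(v)}s_{w}x_{w}\Big). \label{gauge}
\end{equation}

\begin{lemma}
\label{trap} Every limit point of $x^{(r)}=\sigma y^{(r)}$ is a solution of (\ref{gauge}) with values in $[a,m]$.
\end{lemma}

\begin{proof}
Let $\rho=a/m$. We show by induction that $\rho m_{i}\leq x_{v}^{(r)}\leq m_{i}$ for $|v|=r-i$. This is clear for $i=0$, and the upper bound is already known. If the claim holds for the offspring of $v$, then
\[
\sum_{w}s_{w}x_{w}^{(r)}\geq(n\rho-d)m_{i}=\frac{A}{M}\,km_{i}=\frac{g(\rho m)}{g(m)}\,g(m_{i+1})\geq g(\rho m_{i+1}).
\]
In the last step we used that $g(\rho x)/g(x)$ decreases in $x>0$. This holds because $xg^{\prime}(x)/g(x)$ increases, by (\ref{series}).
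\end{proof}

The next inequality is the key to the proof.

\begin{lemma}
\label{key} $k\tanh(m-a)<\tanh(M-A)$.
\end{lemma}

\begin{proof}
Let $p=\tanh A$ and $q=\tanh M$, so that $\tanh a=\theta p$ and $\tanh m=\theta q$. Then $\tanh(M-A)/\tanh(m-a)=Q(pq)$, and we need $Q(pq)>k$.

Suppose first that $A<M/2$, so that $\tanh(M-A)>p$. Then
\[
\frac{Q(pq)-\theta}{Q(p^{2})-\theta}=\frac{1-p^{2}}{1-pq}=1+p\tanh(M-A)>1+p^{2}.
\]
We have $(Q(p^{2})-\theta)p^{2}=Q(p^{2})-1/\theta$ and $Q(p^{2})=g^{\prime}(a)\geq n$. Hence $Q(pq)>2n-1/\theta>k$, by (\ref{theta}).

Suppose now that $A\geq M/2$. Then $1-pq\leq1-\tanh M\tanh(M/2)=1/\cosh M$, so
\[
\theta Q(pq)\geq1+(1-\theta^{2})(\cosh M-1).
\]
Since $\theta=\tanh m/\tanh M$ and $M\geq4m$,
\begin{gather*}
1-\theta^{2}=\frac{\sinh^{2}M-\sinh^{2}m}{\cosh^{2}m\,\sinh^{2}M}\geq\frac{15}{16\cosh^{2}m},\\
\cosh M-1=8\sinh^{2}\tfrac{M}{4}\cosh^{2}\tfrac{M}{4}\geq\tfrac{1}{2}M^{2}\cosh^{2}m .
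\end{gather*}
Therefore $\theta Q(pq)>1+M^{2}/3\geq M\coth M\geq k\theta$.
\end{proof}

Define
\[
\psi_{L}(t)=\frac{\sinh t\,\sinh(L-t)}{\sinh L},\qquad\phi(x)=\psi_{m-a}(x-a).
\]
The function $\psi_{L}$ is concave, and symmetric about $L/2$. Up to a constant factor, $dx/\phi(x)$ is the hyperbolic metric of the interval $(a,m)$ in the coordinate $e^{2x}$.

\begin{lemma}
\label{hyp} Let $x_{1},\dots,x_{k}\in[a,m]$, and let $s_{1},\dots,s_{k}$ be signs, of which $j\leq d$ are negative. Put $h=\sum s_{i}x_{i}$ and $x=f(h)$. Then $h\in[A,M]$ and
\[
f^{\prime}(h)\sum_{i}\phi(x_{i})\leq\phi(x).
\]
The inequality is strict if $A<h<M$.
\end{lemma}

\begin{proof}
Let $l=m-a$ and $L=M-A=kl+d(a+m)$. Put $t_{i}=x_{i}-a$ if $s_{i}=+1$, and $t_{i}=m-x_{i}$ if $s_{i}=-1$. Let $t\in[0,l]$ be the mean of the $t_{i}$. By (\ref{aA}),
\begin{equation}
h-A=\sum_{i}t_{i}+(d-j)(a+m),\qquad M-h=\sum_{i}(m-s_{i}x_{i}). \label{ends}
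\end{equation}
In particular, $kt\leq h-A\leq L-k(l-t)$.

Since $f^{\prime}(h)=\theta\cosh^{2}f(h)/\cosh^{2}h$, we have the identity
\[
\sinh(f(h)-f(h^{\prime}))=\sqrt{f^{\prime}(h)f^{\prime}(h^{\prime})}\,\sinh(h-h^{\prime}).
\]
Using it three times, we get $\phi(x)=f^{\prime}(h)\psi_{L}(h-A)$. By concavity and symmetry,
\[
\psi_{L}(h-A)\geq\min\{\psi_{L}(kt),\psi_{L}(k(l-t))\},\qquad\sum_{i}\phi(x_{i})\leq k\psi_{l}(t)=k\psi_{l}(l-t).
\]
If $t\in\{0,l\}$, the sum vanishes and we are done. So it remains to show that $k\psi_{l}(t)<\psi_{L}(kt)$ for all $0<t<l$. This inequality reads
\[
k\sinh2t\,\Big(1-\frac{\tanh t}{\tanh l}\Big)<\sinh2kt\,\Big(1-\frac{\tanh kt}{\tanh L}\Big).
\]
It holds because $k\sinh2t<\sinh2kt$, $\tanh kt\leq k\tanh t$, and $\tanh L>k\tanh l$ by Lemma \ref{key}.
\end{proof}

The metric $dx/\phi$ is singular at $a$ and at $m$, and we need to regularize it. Call $v\neq0$ \textit{saturated} if $j_{D}(v)=d$. Put
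\[
I_{v}=f([A,M-a-m])\ \text{ for saturated }v,\qquad I_{v}=f([A+a+m,M])\ \text{ otherwise}.
\]
By (\ref{ends}), if $x_{w}\in[a,m]$ for all $w\in S(v)$, then the right side of (\ref{gauge}) is in $I_{v}$. Given $0<\eta\leq\varepsilon$, put $U_{v}(x)=\phi(x)+\varepsilon$ for saturated $v$, and $U_{v}(x)=\phi(x)+\eta$ otherwise.

\begin{lemma}
\label{weights} There are $\varepsilon,c>0$ such that the following holds for all $\eta\in(0,\varepsilon]$ and all $v\neq0$. Let $x_{w}\in I_{w}$ for $w\in S(v)$, and let $h=\sum s_{w}x_{w}$, $x=f(h)$. Then
\[
f^{\prime}(h)\sum_{w\in S(v)}U_{w}(x_{w})\leq
\begin{cases}
U_{v}(x)-c(x-a)+\eta & \text{if }v\text{ is saturated},\\
U_{v}(x)-c\eta & \text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
By strict concavity, $kf^{\prime}(M)<1$. Fix $\kappa>0$ with $\kappa<m-f(M-a-m)$ and $kf^{\prime}(M-\kappa)<1$. Note that $x_{w}\geq m-\kappa$ forces $w$ to be unsaturated. In each of the three cases below, Lemma \ref{hyp} takes care of the terms with $\phi$.

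Let $v$ be saturated and $h\leq A+\kappa$. By (\ref{ends}), the $d$ offspring with $s_{w}=-1$ have $x_{w}\geq m-\kappa$. So the constant terms of the $U_{w}$ add up to at most $n\varepsilon+d\eta$. By (\ref{der}) and (\ref{aA}), $nf^{\prime}(h)\leq1-c_{0}(x-a)$, where $c_{0}=2n\sinh2a/\sinh2\beta$. As $d\leq n$,
\[
f^{\prime}(h)(n\varepsilon+d\eta)\leq\varepsilon-c_{0}\varepsilon(x-a)+\eta .
\]

Let $v$ be unsaturated and $h\geq M-\kappa$. By (\ref{ends}), all offspring have $x_{w}\geq m-\kappa$. So the constant terms contribute at most $kf^{\prime}(M-\kappa)\eta$.

In the remaining case $h$ lies in a fixed compact subset of $(A,M)$. By Lemma \ref{hyp} and compactness, we can choose $\varepsilon>0$ so that $f^{\prime}(h)\sum\phi(x_{w})\leq\phi(x)-2k\varepsilon$ there. The constant terms contribute at most $k\varepsilon$.

In all three cases the claim follows, once $c$ is small enough.
\end{proof}

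\begin{lemma}
\label{unique} The equation (\ref{gauge}) has only one solution with values in $[a,m]$.
\end{lemma}

\begin{proof}
Let $x,x^{\prime}$ be two such solutions. Then $x_{v},x_{v}^{\prime}\in I_{v}$. Fix $\eta\in(0,\varepsilon]$ and put
\[
u_{v}(z)=\int_{a}^{z}\frac{d\xi}{U_{v}(\xi)},\qquad\Delta_{v}=|u_{v}(x_{v})-u_{v}(x_{v}^{\prime})|,\qquad\Delta=\sup_{v}\Delta_{v}<\infty .
\]
Let $K=\varepsilon+\max\phi$, so that $U_{v}\leq K$.

Fix $v$. For $w\in S(v)$, move $x_{w}(t)$ from $x_{w}$ to $x_{w}^{\prime}$ so that $u_{w}(x_{w}(t))$ is affine in $t\in[0,1]$. Let $h(t)=\sum s_{w}x_{w}(t)$, $x(t)=f(h(t))$ and $u(t)=u_{v}(x(t))$. Then
\[
|\dot{u}|\leq\Delta\,\frac{f^{\prime}(h(t))\sum_{w}U_{w}(x_{w}(t))}{U_{v}(x(t))}.
\]
If $v$ is unsaturated, Lemma \ref{weights} gives $\Delta_{v}\leq(1-c\eta/K)\Delta$.

If $v$ is saturated, then $U_{v}\geq\varepsilon$ and $0\leq u(t)\leq(x(t)-a)/\varepsilon$. So Lemma \ref{weights} gives $|\dot{u}|\leq\Delta(1+\zeta)$, where $\zeta=\eta/\varepsilon-c^{\prime}u\leq1$ and $c^{\prime}=c\varepsilon/K$. Hence $(1-\zeta)|\dot{u}|\leq\Delta$. Integrating over $t$, we get
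\[
(1-\eta/\varepsilon)\Delta_{v}+\tfrac{1}{2}c^{\prime}\Delta_{v}^{2}\leq\Delta .
\]
If $\Delta>0$, the supremum defining $\Delta$ can be approached only along saturated sites. The last inequality then yields $\Delta\leq2\eta/(c^{\prime}\varepsilon)$. Thus $|x_{v}-x_{v}^{\prime}|\leq2K\eta/(c^{\prime}\varepsilon)$ for all $v$, and we let $\eta\rightarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
By Lemma \ref{mono}, $T\leq T_{k,d}$ means $d\leq\delta_{k}(\beta)$. By Lemmas \ref{trap} and \ref{unique} the limit exists. It equals $\mu_{y}$, where $y=\sigma x$ and $x$ is the solution of Lemma \ref{unique}.

Choose $\eta\leq\varepsilon$ so small that $\gamma=\theta(1+\eta/\varepsilon)<1$. By Lemma \ref{weights} the numbers $U_{v}(x_{v})\geq\eta$ satisfy condition (i) of Lemma \ref{crit}. So $\mu_{y}$ is extremal.

For $v\neq0$ we have $\sigma_{v}h_{v}\geq A>\beta$. So the conditional mean of $\sigma_{v}\omega_{v}$, given the spin of the parent, is at least $\tanh(A-\beta)>0$. At the root, $\sigma_{0}h_{0}\geq(k+1-d)a-dm=A+a>0$. Finally, distinct extremal Gibbs states are always mutually singular \cite{Ge}.
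\end{proof}

\noindent\textbf{Above the threshold.} We now assume $T<T_{c}$ and $d>\delta_{k}(\beta)$. It is enough to treat the smallest such integer $d$, so $n=k-d\geq1$.

Suppose we are given $r_{1}\geq1$ and a \textit{target} sign $\tau(u)$ for each site with $|u|\geq r_{1}$. We build $D$ and $\sigma=\sigma^{D+}$ from the root outwards, starting with $\sigma=+1$ on $V_{r_{1}}$. Let $|u|\geq r_1$. If $\sigma_{u}\neq\tau(u)$ and the bond from $u$ to its parent is not in $D$, we put in $D$ exactly $d$ of the bonds from $u$ to its offspring. Otherwise we put none. Clearly $d_{D}\leq d$.

\begin{lemma}
\label{steer} For every $\varepsilon\in(0,m)$ there is $L(\varepsilon)$ with the following property. Let $r\geq r_{1}$, $1\leq|w|\leq r$ and $r^{\prime}\geq r+L(\varepsilon)$. If $\tau(u)=s$ for all $u\in\mathcal{T}_{w}$ with $r\leq|u|<r^{\prime}$, then $|y_{w}^{(r^{\prime})}-sm|\leq\varepsilon$.
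\end{lemma}

\begin{proof}
By symmetry let $s=-1$. Consider $u\in\mathcal{T}_{w}$ with $r<|u|<r^{\prime}$. If $\sigma_{u}=-1$, all its offspring are minuses. If $\sigma_{u}=+1$, the bond to its parent is not in $D$, so $u$ has $d$ minuses and $n$ pluses as offspring. Hence on the level $r^{\prime}-i>r$ of $\mathcal{T}_{w}$, the value $y_{u}^{(r^{\prime})}$ is $-m_{i}$ at the minuses and $z_{i}$ at the pluses, where
\[
z_{0}=\beta,\qquad z_{i+1}=f(nz_{i}-dm_{i}).
\]
Since $|z_{i}|\leq m_{i}$, the number $z=\limsup z_{i}$ lies in $[-m,m]$. It satisfies $z\leq f(nz-dm)$, that is,
\[
kz-g(z)\geq d(z+m).
\]
For $z\in[0,m]$ this contradicts $d>\delta_{k}(\beta)$. For $z\in(-m,0)$ the left side is negative and the right side is positive. So $z_{i}\rightarrow-m$.

Thus for large $r^{\prime}-r$ all the values on the level $r+1$ of $\mathcal{T}_{w}$ lie in $[-m-\varepsilon,-m+\varepsilon]$. The map $x\mapsto f(kx)$ sends this interval into itself, so $y_{w}^{(r^{\prime})}$ lies in it too.
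\end{proof}

A \textit{pattern of depth} $R$ is a function $\pi:W_{R}\rightarrow\{\pm1\}$. We extend it to deeper sites by making it constant on each $\mathcal{T}_{w}$, $w\in W_{R}$. So it is also a pattern of any larger depth. Let $y^{\pi}$ be the solution of (\ref{rec}) with $y_{v}^{\pi}=m\pi(v)$ for $|v|\geq R$. We will use that the dependence of $y_{v}$ on $y_{w}$, for $w\in\mathcal{T}_{v}$, is increasing and Lipschitz with constant $\theta^{|w|-|v|}$.

\begin{lemma}
\label{patterns} For every solution $y$ of (\ref{rec}) there are patterns $\tau_{i}$ of depths $R_{i}\uparrow\infty$, such that $y^{\tau_{i}}\rightarrow y$ pointwise, and $\tau_{i}$, $\tau_{i+1}$ differ in at most one site of $W_{R_{i+1}}$.
\end{lemma}

\begin{proof}
Let $\alpha_{\ell}=(2k)^{-\ell}$. Call $\pi$ \textit{$\ell$-good} if $|y_{v}^{\pi}-y_{v}|\leq\alpha_{\ell}$ on $W_{\ell}$. In that case $|y_{v}^{\pi}-y_{v}|\leq2^{-\ell}$ for $1\leq|v|\leq\ell$. An $(\ell+1)$-good pattern is $\ell$-good.

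Choose increasing $N_{\ell}>\ell$ with $2\beta\theta^{N_{\ell}-\ell}\leq\alpha_{\ell}$. A single flip at a depth $N\geq N_{\ell}$ changes only one value on $W_{\ell}$. It does so by at most $\alpha_{\ell}$, in the direction of the flip. Flipping the signs under $v\in W_{\ell}$ one by one, we can take $y_{v}^{\pi}$ from $-m$ to $m$. As $|y_{v}|\leq m$, there is an $\ell$-good pattern $\pi_{\ell}$ of depth $N_{\ell}$.

It remains to pass from $\pi_{\ell}$ to $\pi_{\ell+1}$ through $\ell$-good patterns, by single flips on $W_{N_{\ell+1}}$. We treat the sites $v\in W_{\ell}$ in turn, and flip the signs under $v$ at which the two patterns differ. As long as flips in both directions remain, we flip upwards if the current value at $v$ is at most $y_{v}$, and downwards otherwise. This keeps the value within $\alpha_{\ell}$ of $y_{v}$. The remaining flips move it monotonically to its final value, which is also within $\alpha_{\ell}$ of $y_{v}$.
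\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
Let $\mu=\mu_{y}$, and take the patterns of Lemma \ref{patterns}. Put $\varepsilon_{i}=m(2k)^{-R_{i+1}}$, and choose $r_{1}<r_{2}<\dots$ with
\[
r_{i}\geq R_{i+1},\qquad r_{i+1}-r_{i}\geq L(\varepsilon_{i}).
\]
Build $D$ from the targets $\tau(u)=\tau_{i}(u)$ for $r_{i}\leq|u|<r_{i+1}$.

Let $r_{i+1}\leq r^{\prime}\leq r_{i+2}$. For all $w\in W_{R_{i+1}}$ but at most one, the target equals $\tau_{i+1}(w)$ on the levels $r_{i},\dots,r^{\prime}-1$ of $\mathcal{T}_{w}$. For these $w$, Lemma \ref{steer} gives $|y_{w}^{(r^{\prime})}-y_{w}^{\tau_{i+1}}|\leq\varepsilon_{i}$. Hence for fixed $v\neq0$ and large $i$,
\[
|y_{v}^{(r^{\prime})}-y_{v}^{\tau_{i+1}}|\leq k^{R_{i+1}}\varepsilon_{i}+2\beta\theta^{R_{i+1}-|v|}.
\]
The right side tends to zero. So $y^{(r^{\prime})}\rightarrow y$ as $r^{\prime}\rightarrow\infty$, and $\mu^{D+}=\mu$.

For the last claim take $\tau(u)=(-1)^{i}$ for $r_{i}\leq|u|<r_{i+1}$, where $r_{i+1}-r_{i}\rightarrow\infty$. By Lemma \ref{steer}, both $\mu^{+}$ and $\mu^{-}$ are limit points.
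\end{proof}

\begin{proof}[Proof of Theorem \ref{diagram}]
For $T\leq T_{k,d}$ both claims follow from Theorem \ref{below}. For $T\geq T_{c}$ the Gibbs state is unique. For $T\geq T_{SG}$ all limit points are extremal by Lemma \ref{crit}(ii), since they are splitting. The converse statements follow from Theorem \ref{above}. For (ii) we apply it to $\mu^{0}$, which is not extremal when $T<T_{SG}$ \cite{BRZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
If removing the bond $\{u,v\}$ splits a connected set $I$ into $I^{\prime}$ and $I^{\prime\prime}$, then
\begin{equation}
e(I)=e(I^{\prime})+e(I^{\prime\prime})-2\sigma_{u}\sigma_{v}. \label{split}
\end{equation}
Consider the auxiliary property
\begin{itemize}
\item[($*$)] $\sigma$ is strict, and the connected sets with $e(I)\leq2$ have bounded size.
\end{itemize}
Clearly (b) implies (a). We prove that (a)$\Rightarrow$($*$)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$($*$).

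\textit{(a) implies ($*$).} Let $e(I)\leq2$ and $v\in I$. Each of the $|I|-1$ bonds of $I$ cuts off a different connected set $I^{\prime}\ni v$, and $e(I^{\prime})\leq3$ by (\ref{split}). So stability bounds $|I|$.

\textit{($*$) implies (b).} Choose $N$ so that $e(I)\geq3$ whenever $|I|\geq N$, and put $K=(k+1)N$. We claim that $e(I)\geq2+|I|/K$ for $|I|\geq N$. This is clear if $|I|\leq K$. If $|I|>K$, cut off the largest branch at a centroid of $I$. Both parts have at least $N$ sites, and the claim follows by induction from (\ref{split}). For $|I|<N$ we use $e(I)\geq1$. So (b) holds with $c=1/K$.

\textit{(b) implies (c) and extremality.} Call a site incorrect if $\omega_{v}\neq\sigma_{v}$. Let $B$ be a finite set of incorrect sites, and let $Y$ be the union of the incorrect clusters meeting $B$. Flipping $Y$ lowers the energy by at least $2c|Y|$. There are at most $(k+1)^{2i}$ connected sets of size $i$ containing a given site. Hence for large $\beta$, uniformly in $\Lambda$,
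\[
\mu_{\Lambda}^{\sigma}(\text{all of }B\text{ is incorrect})\leq e^{-\beta c|B|}\Big(1+\sum_{i\geq1}(k+1)^{2i}e^{-\beta ci}\Big)^{|B|}\leq(2e^{-\beta c})^{|B|}.
\]
This gives (c). Take independent samples from two limit points. They differ at all sites of a given path of $i$ sites with probability at most $(4e^{-\beta c})^{i}$. So for large $\beta$ there is a.s.\ no infinite path of disagreement. By a theorem of van den Berg \cite{B}, two Gibbs states of a n.n.\ model with this property coincide. So there is only one limit point $\mu$. The same theorem applies to $\mu$ and to $\mu$ conditioned on a tail event of positive probability, and shows that $\mu$ is extremal.

\textit{(c) implies ($*$).} If $e(I)\leq0$, then under $\mu_{I}^{\sigma}$ the flip of the whole of $I$ is at least as likely as $\sigma$, at every temperature. This contradicts (c), so $\sigma$ is strict.

Fix $\beta$ for which the supremum in (c) is at most $1/4$, and let $I$ be connected with $e(I)\leq2$. By (\ref{split}) and strictness, $\sigma$ is constant on $I$, say $\sigma=+1$. The measure $\mu_{I}^{\sigma}$ is the Ising model on $I$ with fields $\beta b_{v}$, where $b_{v}=\sum_{u\sim v,\,u\notin I}\sigma_{u}$. Write $b(I^{\prime})=\sum_{v\in I^{\prime}}b_{v}$. Then $b(I)=e(I)\leq2$, while every branch $I^{\prime}$ cut off by a bond of $I$ has $b(I^{\prime})=e(I^{\prime})-1\geq0$. By induction on $|I^{\prime}|$, summing out such a branch creates a field at most $f(\beta b(I^{\prime}))\leq\beta b(I^{\prime})$ at the site where it is attached.

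So the spins on a path $v_{0},\dots,v_{L}$ in $I$ form an Ising chain with total field at most $2\beta$. The probability that they are all minuses is thus at least $e^{-4\beta}$ times the probability that they are all pluses. Let $\nu_{i}\leq1/4$ be the probability of a minus at $v_{i}$. Let $p_{i}$ and $q_{i}$ be the probabilities of the transitions $+\rightarrow-$ and $-\rightarrow+$ from $v_{i-1}$ to $v_{i}$. Then $p_{i}\leq1/3$ and $\prod_{i}(1-q_{i})/(1-p_{i})\geq e^{-4\beta}$, whence
\[
\sum q_{i}\leq4\beta+\tfrac{3}{2}\sum p_{i}.
\]
Also $\nu_{i}-\nu_{i-1}\geq\frac{3}{4}p_{i}-\frac{1}{4}q_{i}$, whence $3\sum p_{i}\leq1+\sum q_{i}$. Together these give $\sum q_{i}\leq8\beta+1$. Since $q_{i}\geq(1+e^{2(k+1)\beta})^{-1}$, the length $L$ is bounded. So the diameter of $I$ is bounded, and hence so is its size.
\end{proof}

\end{document}
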